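\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Bergman imbeddings and the thin part of K\"ahler-Einstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Sturm and Wang showed that stable curves, imbedded by pluricanonical sections orthonormal over the thick part, subconverge to a stable curve. We prove this for arbitrary stable varieties of any dimension, smoothable or not. We also prove that the $\e$-thin part of a compact K\"ahler-Einstein manifold with $c_1<0$ occupies a fraction of the volume that tends to zero with $\e$, at a rate depending only on the dimension. This second result uses neither a volume bound nor the minimal model program.
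\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be stable curves of genus $g\ge2$, with their hyperbolic metrics. The main theorem of Song, Sturm and Wang \cite[Theorem 1.1]{SSW1} describes the limit of a subsequence in two ways. First, the metrics converge, with no loss of area, to the metric of a stable curve. This half goes back to Bers \cite{B}. Second, if $X_i$ is imbedded by a basis of $H^0(X_i,mK_{X_i})$ that is orthonormal over the thick part, then the images converge to the same curve in the Hilbert scheme.

The model for this statement is the theorem of Donaldson and Sun \cite{DS} on K\"ahler-Einstein Fano manifolds, where volume comparison rules out collapsing. When $c_1<0$ collapsing does occur, and \cite{SSW1} names the lack of a substitute for Bers' theorem as the first obstacle in higher dimensions. In this paper we extend both halves to every dimension.

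We begin with some notation. A \emph{stable variety} is a connected projective variety $X$, possibly reducible, with semi-log canonical singularities and $K_X$ ample. We fix its dimension $n$ and its volume $V=K_X^n$. By Berman and Guenancia \cite{BG}, $X^{\reg}$ has a unique K\"ahler metric $\omega$ with $\Ric(\omega)=-\omega$ and $\int\omega^n=(2\pi)^nV$.

The \emph{$\e$-thick part} $X_\e$ is the set of $x\in X^{\reg}$ such that $\exp_x$ is defined and is an imbedding on the open ball of radius $\e$, with $|\Rm|\le\e^{-2}$ on the image. We use the same definition for any Riemannian manifold. For curves and $\e\le1/2$ the curvature condition is automatic, so this is the thick part of \cite{SSW1}.

Call $m$ \emph{admissible} if $mK_X$ is Cartier, very ample and without higher cohomology on every stable variety of dimension $n$ and volume $V$. All sufficiently divisible $m$ are admissible, and for curves so is every $m\ge3$. The \emph{$\e$-Bergman inner product} on $H^0(X,mK_X)$ is
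$$\langle s,s'\rangle_\e=\int_{X_\e}\frac{s\,\overline{s'}}{(\omega^n)^m}\,\omega^n .$$

Finally, we write $X_i\to X_\infty$ if every compact subset of $X_\infty^{\reg}$ has a neighborhood with open imbeddings $F_i$ into $X_i^{\reg}$, for $i$ large, under which the metrics and complex structures converge smoothly. For curves this is the convergence used in \cite{SSW1}.

\begin{theorem}\label{main}
There is $\e_0=\e_0(n,V)>0$ with the following property. Let $X_i$ be stable varieties of dimension $n$ and volume $V$, let $m$ be admissible, and let $0<\e<\e_0$. After passing to a subsequence:
\begin{enumerate}
\item $X_i\to X_\infty$, where $X_\infty$ is a stable variety of volume $V$.
\item There are $\e$-orthonormal bases of $H^0(X_i,mK_{X_i})$ and a basis of $H^0(X_\infty,mK_{X_\infty})$ whose imbeddings $T_i$ and $T_\infty$ satisfy $T_i(X_i)\to T_\infty(X_\infty)$ in the Hilbert scheme.
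\item $T_i\circ F_i\to T_\infty$ locally uniformly on $X_\infty^{\reg}$.
\end{enumerate}
If the $X_i$ are smooth and each irreducible component of $X_\infty$ has more than a fraction $\delta$ of the volume, then (2) and (3) hold for every $\e\le\e(n,\delta)$, the constant of Theorem \ref{thin}.
\end{theorem}

In particular, for smooth $X_i$ with irreducible limit, $\e$ can be chosen to depend only on $n$. This rests on the next theorem, which is our substitute for Bers' theorem.

\begin{theorem}\label{thin}
For every $n$ and $\delta>0$ there is $\e=\e(n,\delta)>0$ such that every compact K\"ahler-Einstein manifold $X$ of dimension $n$ with $\Ric(\omega)=-\omega$ satisfies
$$\Vol(X\setminus X_\e)\le\delta\Vol(X).$$
\end{theorem}

Thus every such manifold contains a ball of definite size and bounded geometry, whatever its volume. The complex structure is needed only to bound the curvature in $L^2$:

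\begin{theorem}\label{riem}
For every $d$, $\Lambda$ and $\delta>0$ there is $\e>0$ such that every closed Riemannian $d$-manifold with $\Ric=-g$ and $\int_M|\Rm|^2\le\Lambda\Vol(M)$ satisfies $\Vol(M\setminus M_\e)\le\delta\Vol(M)$.
\end{theorem}

\begin{corollary}\label{bers}
Let $M_i$ be as in Theorem \ref{thin} or Theorem \ref{riem}, with bounded volumes. After passing to a subsequence there are at most countably many sequences $p_i^\alpha\in M_i$, whose mutual distances tend to infinity, such that $(M_i,p_i^\alpha)$ has a non-collapsed pointed Gromov-Hausdorff limit $Y^\alpha$ and $\sum_\alpha\Vol(Y^\alpha)=\lim_i\Vol(M_i)$.
\end{corollary}

We now compare with earlier work. For smooth $X_i$, part (1) of Theorem \ref{main} and Gromov-Hausdorff convergence are due to Song \cite{S} and Song, Sturm and Wang \cite{SSW2}. It is remarked in \cite{SSW1} that the theorem for curves carries over to that case. The estimates of \cite{SSW2,SSW3} require a smooth general fiber. Those of Di Nezza, Guedj and Guenancia \cite{DGG} allow singular fibers, over a disk with irreducible central fiber. Theorem \ref{main} has none of these restrictions. Our proof follows the plan of those papers, which is to bound the potential below by a barrier. We obtain the barrier from a finite projection to $\PP^n$. The ordinary Bergman imbeddings have different limits, with extra components, which were described by J.~Sun \cite{Su1,Su2}.

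The non-collapsing in \cite{SSW2} has constants that depend on $V$, and it is deduced from the compactification of the moduli space. That paper suggests that the minimal model program might be avoided. Theorem \ref{thin} avoids it and removes the dependence on $V$. In real dimension four, non-collapsing under an $L^2$ curvature bound is due to Cheeger and Tian \cite{CT}, by an $\e$-regularity theorem special to that dimension. Uniform bounds for the thin part were proved by Gelander \cite{G} for locally symmetric spaces and by Ab\'ert and Biringer \cite{AB} in pinched negative curvature. The idea of applying Bochner's formula to the Killing fields produced by collapsing is that of Rong \cite{R}, who assumes a pointwise curvature bound. Without such a bound we construct the Killing fields only as random $1$-jets. We use mass transport, as in \cite{AB}, and a measure-theoretic form of the Zassenhaus lemma.

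\begin{remark}
The best possible form of Theorem \ref{main} would have $\e_0=\e_0(n)$ in all cases. We have not proved this, because Theorem \ref{thin} does not see components that carry a small fraction of the volume. Theorem \ref{main} also uses the properness of the moduli space, so it is not a new proof of stable reduction. The constant $\e(n,\delta)$ is not effective.
\end{remark}

Section 3 proves Theorem \ref{main}. Sections 4 and 5, which are independent of it, prove the other results.

\section{Background}

We write $dd^c=\sqrt{-1}\partial\bar\partial$ and list the results that we quote.

\smallskip\noindent(A) \emph{Stable families} (\cite[Chapters 4 and 8]{K}, \cite{HMX,KP}). There is a stable family $f:\cX\to B$ over a reduced projective base in which every stable variety of dimension $n$ and volume $V$ occurs as a fiber $X_b$. The map $f$ is flat and projective, and $\mathcal L=\omega_{\cX/B}^{[m]}$ commutes with base change. For admissible $m$, $\mathcal L$ is a line bundle and $f_*\mathcal L$ is a vector bundle with fibers $H^0(X_b,mK_{X_b})$. Let $B'\to B$ be a morphism with $B'$ smooth, and let $\Sigma\subset B'$ be a simple normal crossings divisor. Then $\cX\times_BB'$ together with the preimage of $\Sigma$ is a semi-log canonical pair.

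\smallskip\noindent(B) \emph{Potentials} (\cite{BG,S}; see \cite[Theorem 2.1]{SSW2}). Given a basis $\sigma_0,\dots,\sigma_N$ of $H^0(X,mK_X)$, put
$$\Omega=\Big(\sum\sigma_a\overline{\sigma_a}\Big)^{1/m},\qquad\theta=dd^c\log\Omega,\qquad\varphi=\log(\omega^n/\Omega)$$
on $X^{\reg}$, so that $\omega=\theta+dd^c\varphi$. Then $\varphi$ is bounded above. If $\{s=0\}$ is a Cartier divisor containing the singular set and $\delta>0$, then $\varphi\ge\delta\log|s|^2-C(X,s,\delta)$. A component $Y$ has $\int_Y\omega^n=(2\pi)^nK_X^n\cdot Y$, and $\int_{X^{\reg}}\theta\wedge\omega^{n-1}\le(2\pi)^nV$.

\smallskip\noindent(C) \emph{Toroidalization} (\cite{AK}, \cite[Theorem 1.1]{ADK}). Let $\cY\to B$ be a dominant morphism of irreducible varieties and $Z\subsetneq\cY$ a closed subset. There are smooth projective modifications $\cY'\to\cY$ and $B'\to B$, simple normal crossings divisors $\Sigma'\subset\cY'$ and $\Sigma\subset B'$, and a compatible toroidal morphism $\cY'\to B'$, such that $\cY'\setminus\Sigma'$ is an open subset of $\cY\setminus Z$. Thus there are local coordinates $x_j$ and $t_l$, not necessarily centered, in which $\Sigma'=\{\prod x_j=0\}$, $\Sigma=\{\prod t_l=0\}$, and the $t_l$ are Laurent monomials in the $x_j$.

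\smallskip\noindent(D) \emph{Ko\l odziej's estimate} \cite{Ko}. Let $\omega_0$ be a K\"ahler form on $\PP^n$, and let $G\ge1$ lie in $L^p$, $p>1$. There is a continuous $\omega_0$-plurisubharmonic $v$ with $(\omega_0+dd^cv)^n=cG\omega_0^n$. Both $\sup|v|$ and $1/c$ are bounded in terms of $\omega_0$, $p$ and $\|G\|_p$.

\smallskip\noindent(E) \emph{Savin's theorem} \cite{Sa}. Let $\omega$ be a K\"ahler form on a ball, and let $w_i$ be smooth solutions of $(\omega+dd^cw_i)^n=e^{w_i}\omega^n$ with $\omega+dd^cw_i>0$. If $w_i\to0$ uniformly, then $w_i\to0$ in $C^{2,\alpha}_{\rm loc}$, and so in $C^\infty_{\rm loc}$.

\smallskip\noindent(F) \emph{Non-collapsed Einstein metrics} (\cite{CN}, with the injectivity radius estimate of \cite{CGT}). If $M^d$ is closed, $\Ric=-g$ and $\Vol B(x,1)\ge v$, then $\Vol(B(x,1)\setminus M_\e)\le C(d,v)\,\e$.

\section{Limits of Bergman imbeddings}

Write $X_i=X_{b_i}$ as in (A), pass to a subsequence with $b_i\to b_\infty$, and put $X_\infty=X_{b_\infty}$. Replace $B$ by an affine neighborhood of $b_\infty$ on which $f_*\mathcal L$ has a frame $\sigma_0,\dots,\sigma_N$. This frame imbeds each fiber in $\PP^N$ and defines $\Omega$, $\theta$ and $\varphi$ on it. Let $B_0$ be a compact neighborhood of $b_\infty$. All constants in this section are uniform in $b\in B_0$.

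\begin{lemma}\label{integral}
For $0<\eta\le1$ we have $\int_{X_b^{\reg}}(\theta^n/\Omega)^\eta\,\Omega\le C_\eta$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $B$ is irreducible, and it suffices to treat those $b\in B_0$ that lie in a dense Zariski open set. Apply (C) to each component $\cY$ of $\cX$, taking for $Z$ the set where $f$ is not smooth. For general $b$ the fibers of the sets $\cY'\setminus\Sigma'$ cover $X_b$ up to a null set. The part of $\cY'$ over $B_0$ is compact, so we may work in a relatively compact part of one chart.

Let $\alpha=\bigwedge d\log x_j\big/\bigwedge d\log t_l$, a relative $n$-form. The $t_l$ are monomials. So for each set $S$ of $n$ indices we have $\bigwedge_{j\in S}d\log x_j=c_S\alpha$ on the fibers, with $c_S$ constant. If $c_S\ne0$, then $(x_j)_{j\in S}$ is at most $|c_S|$-to-one on each fiber.

The form $\sigma_a\otimes(\bigwedge d\log t_l)^m$ is regular off $\Sigma'$. By the last statement of (A), it has poles of order at most $m$ along $\Sigma'$. Hence $\Omega\le C|\alpha|^2$. Since $\theta$ is the restriction of a smooth form on $\cY'$, we also have $\theta^n\le C\sum_{c_S\neq0}\prod_{j\in S}|x_j|^2\,|\alpha|^2$. Therefore
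$$(\theta^n/\Omega)^\eta\,\Omega\le C\sum_{c_S\ne0}\ \prod_{j\in S}|x_j|^{2\eta-2}\,\Big|\bigwedge_{j\in S}dx_j\Big|^2,$$
and the integral of the right side over a fiber is bounded.
\end{proof}

Next we construct the barrier. Let $\tau_0,\dots,\tau_n$ be linear combinations of the $\sigma_a$ with no common zero on $X_\infty$. After shrinking $B_0$, they define finite maps $\pi:X_b\to\PP^n$ of degree $m^nV$. Let $\omega_0=\frac1m\omega_{FS}$. Then $\pi^*\omega_0=\theta+dd^c\psi_0$, where $\psi_0=\frac1m\log(\sum|\tau_a|^2/\sum|\sigma_a|^2)$ is uniformly bounded.

Consider the Wronskian
$$J=\sum_a(-1)^a\tau_a\,d\tau_0\wedge\dots\wedge\widehat{d\tau_a}\wedge\dots\wedge d\tau_n .$$
Where the fibers are smooth or nodal, $J$ is a section of $\omega_{\cX/B}\otimes\mathcal L^{n+1}$, and it vanishes along the nodes. The remaining points have codimension at least two in each fiber, and the fibers are $S_2$. So $J^m$ extends to a section of $\mathcal L^A$ on $\cX$, with $A=1+m(n+1)$. Put
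$$\rho=\frac1m\log\frac{|J^m|^2}{(\sum|\sigma_a|^2)^A},\qquad U_b=\{\rho>-\infty\}\subset X_b .$$
The function $e^\rho$ is continuous on $\cX$, and $dd^c\rho=-A\theta$ on $U_b$.

The set $U_b$ has no nodes, so it is normal and $\pi$ is \'etale on it in codimension one. By purity of the branch locus, $\pi$ is \'etale on $U_b$, and $U_b\subset X_b^{\reg}$. As $\tau$ varies, the sets $U_{b_\infty}$ cover $X_\infty^{\reg}$. Finally, the Fubini-Study volume form is a sum of squares of Wronskians, so
\begin{equation}\label{wr}
C^{-1}e^\rho\Omega\le\pi^*\omega_0^n\le Ce^\rho\Omega,\qquad e^\rho\Omega\le C\theta^n,\qquad\theta^n\le C\Omega .
\end{equation}

\begin{lemma}\label{c0}
For $0<\delta\le1/(2A)$ we have $\delta\rho-C_\delta\le\varphi\le C$ on $U_b$.
\end{lemma}

\begin{proof}
By (B), $\varphi+\delta\rho$ attains its maximum on $U_b$. At that point $\omega\le2\theta$, so $\varphi\le C$ there by (\ref{wr}). Thus $\varphi+\delta\rho\le C$ everywhere, and we let $\delta\to0$.

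For the lower bound, put $G_0=e^{\delta\rho}\Omega/\pi^*\omega_0^n$ and $p=(1-\delta/2)/(1-\delta)>1$. By (\ref{wr}),
$$G_0^p\,\pi^*\omega_0^n\le Ce^{\delta\rho/2}\Omega\le C(\theta^n/\Omega)^{\delta/2}\Omega .$$
Let $G$ be $1$ plus the sum of $G_0$ over the sheets of $\pi$. By Lemma \ref{integral}, $G$ is bounded in $L^p(\PP^n)$. Take $v$ from (D) and put $\psi=\frac12(\psi_0+v\circ\pi)+\delta\rho$. On $U_b$,
$$\theta+dd^c\psi\ge\tfrac12\pi^*(\omega_0+dd^cv),\qquad\text{so}\qquad(\theta+dd^c\psi)^n\ge c_\delta e^{\delta\rho}\Omega .$$
By (B), $\varphi-\psi\to+\infty$ at the boundary of $U_b$, so it attains a minimum. A continuous pluripotential subsolution is a viscosity subsolution \cite{EGZ}. Hence $e^\varphi\Omega=\omega^n\ge c_\delta e^{\delta\rho}\Omega$ at the minimum point. Since $|\psi-\delta\rho|\le C_\delta$, the minimum is at least $-C_\delta$.
\end{proof}

Near a compact subset of $X_\infty^{\reg}$ the map $f$ is a submersion. So there are imbeddings $F_i$ into $X_i^{\reg}$ that converge smoothly to the inclusion, as maps to $\PP^N$.

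\begin{proposition}\label{conv}
We have $F_i^*\varphi_i\to\varphi_\infty$ in $C^\infty_{\rm loc}(X_\infty^{\reg})$. In particular $X_i\to X_\infty$.
\end{proposition}

\begin{proof}
The statement is local and does not depend on the choice of $F_i$. So we may work on $K=\{\rho\ge-T\}\subset U_{b_\infty}$, where we can take $F_i$ holomorphic, with $\pi\circ F_i=\pi$. We pull everything back to $K$, and $\rho$ now denotes the function on $X_\infty$. The forms $\theta_i$ and $\Omega_i$ converge smoothly on $K$. For large $i$ the bounds of Lemma \ref{c0} hold on $K$, with constants independent of $T$.

Let $(\varphi',\varphi'')$ be $(\varphi_i,\varphi_\infty)$ or $(\varphi_\infty,\varphi_i)$, with metrics $\omega',\omega''$. For small $\delta$ put
$$u=\varphi'-(1-A\delta)\varphi''-\delta\rho .$$
Since $\varphi'\ge\frac\delta2\rho-C_\delta$ and $\varphi''\le C$, we can choose $T$ so large that $u>0$ on $\{\rho=-T\}$. Suppose that $u$ attains its minimum on $K$ at a point where $\rho>-T$. At that point
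$$\omega'\ge(1-A\delta)\omega''-o(1)\,\omega_\infty,$$
so $\varphi'\ge\varphi''-C\delta-o(1)$. It follows that
$$u\ge A\delta(\varphi''-\rho/A)-C\delta-o(1)\ge-C\delta-o(1)$$
there, by Lemma \ref{c0} with the exponent $1/(2A)$. In either case $u\ge-C\delta-o(1)$ on $K$. Hence
$$\varphi'-\varphi''\ge\delta\rho-C\delta-o(1).$$
Letting $i\to\infty$ and then $\delta\to0$, we find that $\varphi_i\to\varphi_\infty$ locally uniformly. Now apply (E) to $w_i=\log(\omega_i^n/\omega_\infty^n)$.
\end{proof}

All the fibers have the same volume, so Proposition \ref{conv} shows that no volume is lost:
\begin{equation}\label{noloss}
\lim_{K\uparrow X_\infty^{\reg}}\ \limsup_i\ \Vol\big(X_i^{\reg}\setminus F_i(K)\big)=0 .
\end{equation}

\begin{lemma}\label{thick}
For each $\e>0$ there is $C$ such that $\varphi_i\ge-C$ on $X_{i,\e}$ for all large $i$.
\end{lemma}

\begin{proof}
Let $x\in X_{i,\e}$. On a ball $Q=B(x,c\e)$ with $c=c(n)$, the metric in normal coordinates is within a factor $2$ of the Euclidean one. By (\ref{noloss}) and Proposition \ref{conv}, $\varphi_i\ge-C$ on a subset of $B(x,c\e/2)$ of at least half its volume.

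By Lemma \ref{c0}, $u=C-\varphi_i$ is nonnegative for suitable $C$. It satisfies $\Delta u=\operatorname{tr}_{\omega_i}\theta_i-n\ge-n$, and $\|\Delta u\|_{L^1}\le C$ by (B). Solve $\Delta G=-\Delta u$ on $Q$ with $G=0$ on $\partial Q$. Then $G\ge-C$ and $\|G\|_{L^1}\le C$. The function $u+G$ is harmonic and nonnegative, and it is at most $C$ at some point of $B(x,c\e/2)$. By Harnack's inequality $u(x)+G(x)\le C$. Hence $u(x)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{conv}. Suppose first that each component $Y$ of $X_\infty$ contains a compact set $K\subset Y\cap X_\infty^{\reg}$ with
\begin{equation}\label{meets}
\liminf_i\ \Vol\big(F_i(K)\cap X_{i,\e}\big)>0 .
\end{equation}
Let $H_i$ be the Gram matrix of $\sigma_0,\dots,\sigma_N$ for the $\e$-Bergman inner product on $X_i$. The squared pointwise norm of $\sigma_a$ is at most $e^{-m\varphi_i}$, so $H_i\le C$ by Lemma \ref{thick}.

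We claim that $H_i\ge C^{-1}$. Otherwise there are unit vectors $c^{(i)}\to c$ along a subsequence, with $\|\sum c^{(i)}_a\sigma_a\|_\e\to0$ on $X_i$. The section $\sum c_a\sigma_a$ is nonzero almost everywhere on some component $Y$. This contradicts (\ref{meets}) and Proposition \ref{conv}.

Hence there are matrices $g_i$, lying in a compact subset of $GL(N+1,\mathbb C)$, that carry $(\sigma_a)$ to $\e$-orthonormal bases. Pass to a subsequence with $g_i\to g_\infty$, and put $T_i=g_i\circ\sigma$ for $i\le\infty$. Then (3) is clear, and (2) follows from the flatness of $f$.

It remains to check (\ref{meets}). Under the hypotheses in the last sentence of the theorem, choose $K$ with more than a fraction $\delta$ of the volume and apply Theorem \ref{thin}. In general, (\ref{meets}) holds if $Y$ contains an $\e'$-thick point for some $\e'>\e$. Indeed, by smooth convergence $F_i$ then maps a neighborhood of that point into $X_{i,\e}$.

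So we need $\e_0(n,V)$ such that every component of every stable variety contains an $\e_0$-thick point. If there is none, there are $X_i$ with components $Y_i$ that have no $1/i$-thick point. By (B), $\int_{Y_i}\omega_i^n\ge(2\pi/m)^n$. By (\ref{noloss}), along a subsequence $Y_i$ meets $F_i(K)$ for a fixed compact $K$. The points of $F_i(K)$ are uniformly thick by Proposition \ref{conv}, which is a contradiction.
\end{proof}

\section{Periods of the frame bundle}

Let $(M^d,g)$ be closed with $\Ric=-g$, and put
$$h=(1+|\Rm|^2)^{1/2},\qquad k=h^2+|\nabla\Rm| .$$
We show first that the mean of $k$ is bounded in the situations of interest.

\begin{lemma}\label{curv}
We have $\int k\le C(d)\int h^2$. If $M=X$ is K\"ahler of complex dimension $n$, then $\int h^2\le C(n)\Vol(X)$.
\end{lemma}

\begin{proof}
For an Einstein metric $|\Delta\Rm|\le Ch^2$, so
$$\Delta h\ge\frac{|\nabla\Rm|^2-|\nabla h|^2}h-Ch^2 .$$
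Multiply by $2-1/h$ and integrate. Since $|\nabla h|\le|\nabla\Rm|$ and $h\ge1$, we get $\int|\nabla\Rm|^2/h^2\le C\int h^2$. The first claim follows by Cauchy-Schwarz.

The second claim is a known Chern number inequality (see \cite{DuS}), and we recall a proof. We may assume $n\ge2$. By Chern-Weil theory, $\int|\Rm|^2$ is a universal linear combination of $c_2\cdot K_X^{n-2}$ and $V=K_X^n\ge1$. The image of $X$ under $|jK_X|$ is nondegenerate of degree at most $j^nV$, so $h^0(jK_X)\le j^nV+n$. By Kodaira vanishing, the polynomial $\chi(jK_X)$ therefore takes values in $[0,C(n)V]$ at $j=2,\dots,n+2$. So its coefficients are bounded by $C(n)V$. The coefficient of $j^{n-2}$ is $(K_X^2+c_2)\cdot K_X^{n-2}/(12(n-2)!)$.
\end{proof}

For the rest of the paper we assume $\int k\le\Lambda\Vol(M)$. Constants may depend on $d$, $\Lambda$ and the test functions being used, but not on $M$ or on the scale $r$ introduced below.

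Let $E=\mathbb R^d\oplus\mathfrak{so}(d)$ and $D=\dim E$. We think of $w=(\xi,A)\in E$ as the $1$-jet of a Killing field, and $|A|$ is the Hilbert-Schmidt norm. A curvature tensor $R$ on $\mathbb R^d$ defines a bracket
$$[(\xi,A),(\xi',A')]_R=\big(A\xi'-A'\xi,\ [A,A']-R(\xi,\xi')\big).$$
Put $L_yw=[w,y]_R$. For the standard basis $e_b$ of $\mathbb R^d$ write $L_b=L_{(e_b,0)}$, so that $L_b(\xi,A)=(Ae_b,R(e_b,\xi))$.

Fix $0<\kappa\le1$. For a subspace $\fa\subset E$, choose a basis $(\xi_j,A_j)$ that is orthonormal for $|\xi|^2+\kappa|A|^2$, and set
$$Y_b(\fa)=\sum_j\langle A_je_b,\xi_j\rangle .$$
This is a smooth function on each Grassmannian. It is a regularized gradient of the logarithm of the volume of the orbits of $\fa$. The next lemma is the Bochner formula for that function.

\begin{lemma}\label{bochner}
Suppose that $R$ has Ricci tensor $-\mathrm{Id}$, that $\fa\ne0$, and that $[\fa,\fa]_R=0$. Then
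$$\sum_b\frac d{dt}\Big|_{t=0}Y_b(e^{tL_b}\fa)\ \ge\ \frac12-C(d)\,\kappa|R|^2 .$$
\end{lemma}

\begin{proof}
Choose the basis so that the $\xi_j$ are also orthogonal. Put $\lambda_j=|\xi_j|^2$ and $\lambda=\max\lambda_j\le1$, so that $\kappa|A_j|^2=1-\lambda_j$. By hypothesis $v_{jl}=A_j\xi_l$ is symmetric in $j,l$.

In a general basis with Gram matrix $G$ we have $Y_b=\sum G^{jl}\langle A_je_b,\xi_l\rangle$. Along $L_b$,
$$\dot G_{jl}=-2\langle e_b,v_{jl}\rangle+\kappa\langle R(e_b,\xi_j),A_l\rangle+\kappa\langle R(e_b,\xi_l),A_j\rangle .$$
Also $\sum_b\langle R(e_b,\xi)e_b,\xi\rangle=|\xi|^2$. So the left side in the lemma equals
\begin{equation}\label{bo}
\sum_j\lambda_j+\sum_j|A_j|^2-2\sum_{j,l}|v_{jl}|^2+2\kappa\sum_{j,l}\langle R(v_{jl},\xi_j),A_l\rangle .
\end{equation}
The last sum is controlled by
$$2\kappa\,|\langle R(v_{jl},\xi_j),A_l\rangle|\le(1-\lambda_l)|v_{jl}|^2+C\kappa|R|^2 .$$

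The expression $\langle A_j\xi_l,\xi_s\rangle$ is symmetric in $j,l$ and skew in $l,s$, so it vanishes. Thus the skew matrix $A_j$ maps the span of the $\xi_l$ into its orthogonal complement. This gives $2\sum_{\lambda_l>0}|v_{jl}|^2/\lambda_l\le|A_j|^2$. Since $(3-\lambda_l)\lambda_l\le1+\lambda$, we obtain
$$\sum_l(3-\lambda_l)|v_{jl}|^2\le\frac{1+\lambda}2|A_j|^2 .$$
So (\ref{bo}) is at least $\lambda+\frac{1-\lambda}2\sum|A_j|^2-C\kappa|R|^2$. Finally $\sum|A_j|^2\ge1-\lambda$ and $\lambda+\frac12(1-\lambda)^2\ge\frac12$.
\end{proof}

We now explain how collapsing produces subspaces of $E$. Let $F$ be the orthonormal frame bundle of $M$, with its natural probability measure $\nu$. Let $R_p$ be the curvature tensor in the frame $p\in F$. Each $z=(\xi,A)\in E$ defines a vector field $Z_z$ on $F$, the sum of the standard horizontal field of $\xi$ and the vertical field of $A$. These fields trivialize $TF$, and their flows preserve $\nu$. At $p$ they satisfy $[Z_z,Z_y]=Z_{[z,y]_{R_p}}$. Also $|Z_yR_p|\le C|y|k$.

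Let $\phi_z$ be the time one flow of $Z_z$. For a function $u$ on $F$ put $\bar u(p,z)=\int_0^1u(\phi_{\tau z}p)\,d\tau$. By invariance of $\nu$,
\begin{equation}\label{kbar}
\int_F\bar k(p,z)\,d\nu(p)\le\Lambda\qquad\text{for every }z .
\end{equation}

Suppose that $p$ moves with velocity $Z_y$ and $z$ with velocity $\dot z$. Then $\phi_{\tau z}p$ moves with velocity $Z_{b(\tau)}$, where
$$b'=\dot z-[z,b],\qquad b(0)=y,$$
and the bracket is taken at $\phi_{\tau z}p$. Write $b(1)=Py+Q\dot z$. Put $\eta=|z|\bar h$, so that $\eta^2\le|z|^2\bar k$. By Gronwall's inequality there is $c_0(d)\in(0,1)$ such that, on the compact set $\cG=\{\eta\le c_0\}\subset F\times E$,
\begin{equation}\label{PQ}
\begin{gathered}
|P-1|+|Q-1|\le C\eta,\qquad|Q^{-1}|\le2,\qquad\tfrac12\le\det Q\le2,\\
Py=y-[z,y]_{R_p}+O(|z|^2\bar k\,|y|).
\end{gathered}
\end{equation}
Let $\chi(p,z)\in[0,1]$ be a smooth function of $\eta^2$, equal to $1$ for $\eta\le c_0/2$ and supported in $\{\eta<c_0\}$. On $\cG$ we have $|d\eta|\le C(\bar h+|z|\bar k)$, and where $\chi<1$ we have $\bar h\le C|z|\bar k$. Therefore
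\begin{equation}\label{chi}
\one_{\{\chi<1\}}\le C|z|^2\bar k,\qquad|d\chi|\le C|z|\bar k .
\end{equation}

Fix a scale $0<r<1$ and let $z=r\zeta$, with $\zeta$ in the unit ball of $E$. Let $\mathbf P$ be the product of $\nu$ and the uniform probability measure $d\zeta$. We write $\hat u$ for the average of $u$ over $\zeta$, and $u=O_1(r^a)$ if $\int|u|\,d\mathbf P\le Cr^a$. For example, $1-\chi=O_1(r^2)$.

Write $z'\sim z$ if $(p,z')\in\cG$ and $\phi_{z'}p=\phi_zp$. The \emph{period measure} at $(p,\zeta,r)$ is the following finite measure on $E$:
$$\Gamma=\sum_{z'\sim z}\chi(p,z')\,\delta_{(z'-z)/r}.$$
Put $\jp w=(1+|w|^2)^{1/2}$, $\gamma(w)=\jp w^{-D-3}$ and $\Theta=\Gamma(\gamma)$. The map $(p,z)\mapsto(p,\phi_zp)$ is a local diffeomorphism near $\cG$. So $\Gamma(f)$ is a smooth function of $(p,\zeta,r)$ whenever $f$ is smooth. For fixed $M$ we have $\chi\to1$ and $\Theta\to1$ uniformly as $r\to0$.

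\begin{lemma}\label{transport}
Let $p\in F$ lie over $x\in M$, and let $u\ge0$ be a function on $E$. Then
\begin{align}
\int\chi\,\one_{\{\Theta\le2\}}\sum_{z'\sim z}u(z'/r)\,d\zeta&\le C\int_Eu,\label{mt}\\
\int\chi\,\one_{\{\Theta\le2\}}\,d\zeta&\le Cr^{-D}\Vol B(x,1).\label{vol}
\end{align}
\end{lemma}

\begin{proof}
Fix $q\in F$, and consider the points $z$ with $|z|\le r$ and $\phi_zp=q$. If $\Theta\le2$ at one of them, then the sum of $\chi(p,z)$ over all of them is at most $2/\min_{|w|\le2}\gamma$. Now apply the area formula to $z\mapsto\phi_zp$, whose Jacobian on $\cG$ lies in $[\frac12,2]$. For (\ref{mt}) apply it once in $z$ and once in $z'$. For (\ref{vol}) note that $\phi_zp$ lies over $B(x,1)$.
\end{proof}

Let $N_K$ be the event that $\Gamma$ has an atom of non-integer mass in $\{|w|\le K\}$. By (\ref{kbar}), (\ref{chi}) and (\ref{mt}), for each fixed $K$,
\begin{equation}\label{frac}
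\chi\,\one_{\{\Theta\le2\}}\one_{N_K}=O_1(r^2).
\end{equation}

A \emph{test functional} is a function
$$\Psi(\Gamma)=\psi\big(\Gamma(\gamma),\Gamma(f_1),\dots,\Gamma(f_j)\big),$$
where $\psi$ is smooth and vanishes when its first argument is at least $2$, and $|\nabla^sf_l|\le C_s\jp w^{-s}\gamma$ for all $s\ge0$. Test functionals are bounded. For a linear map $L$ of $E$, define a derivation $\cD_L$ by $\cD_L\Gamma(f)=\Gamma(\nabla f\cdot Lw)$ and the chain rule. It preserves test functionals and is linear in $L$. Put $\cD=\cD_{\rm Id}$, which commutes with every $\cD_L$. Finally put $u_\Psi=\chi\Psi(\Gamma)$.

\begin{lemma}\label{deriv}
For a test functional $\Psi$ and $|y|\le1$,
\begin{align}
Z_yu_\Psi&=\chi\,\cD_{L_y}\Psi+O_1(r),\label{dp}\\
r\partial_ru_\Psi&=-\chi\,\cD\Psi+O_1(r),\label{dr}\\
u_\Psi&=\hat u_\Psi+O_1(r).\label{dz}
\end{align}
Here $L_y$ is formed with $R_p$.
\end{lemma}

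\begin{proof}
Let $(p,z)\in\cG$ move with velocity $(Z_y,\dot z)$, where $|\dot z|\le r$. A point $z'\sim z$ then moves so that $P'y+Q'\dot z'=Py+Q\dot z$, where primes denote values at $(p,z')$. Thus
$$\dot z'-\dot z=(Q')^{-1}\big((P-P')y+(Q-Q')\dot z\big).$$
Put $w=(z'-z)/r$, so that $|z'|\le2r\jp w$. By (\ref{PQ}) and (\ref{chi}),
$$\frac{\dot z'-\dot z}r=L_yw+O\big(r\bar k+r\jp w^2\bar k'\big),\qquad|\dot\chi'|\le Cr\jp w\bar k' .$$
So the derivative of $\Gamma(f_l)$ differs from $\cD_{L_y}\Gamma(f_l)$ by at most
$$Cr\bar k\,\Theta+Cr\sum_{z'\sim z}\jp{z'/r}^{-D-1}\,\bar k(p,z').$$
After multiplication by $\chi\one_{\{\Theta\le2\}}$ this is $O_1(r)$, by (\ref{mt}) and (\ref{kbar}). The derivative of the factor $\chi$ in $u_\Psi$ is $O_1(r)$ by (\ref{chi}).

Taking $\dot z=0$ gives (\ref{dp}). Taking $y=0$ and $\dot z=r\zeta$, and differentiating also the factor $1/r$ in $w$, gives (\ref{dr}). Taking $y=0$ and $\dot z$ arbitrary gives $\nabla_\zeta u_\Psi=O_1(r)$. Then (\ref{dz}) follows from the $L^1$ Poincar\'e inequality on the ball.
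\end{proof}

The next lemma will show that the periods commute. The reason is that a function on $F$ does not change along a closed loop, so its gradient nearly annihilates the periods.

\begin{lemma}\label{comm}
For a test functional $\Psi$,
$$\chi\,\one_{\{\Theta\le2\}}\int_E\jp w^{-2}\gamma(w)\,|\cD_{L_w}\Psi|\,d\Gamma(w)=O_1(r^{1/2}).$$
\end{lemma}

\begin{proof}
Let $u_{jl}=\chi\cD_{E_{jl}}\Psi$, where the $E_{jl}$ are the elementary matrices, and put
$$G_p(y)=\sum_{j,l}(L_y)_{jl}\,\hat u_{jl}(p).$$
By (\ref{dp}), $\|Z_y\hat u_\Psi-G(y)\|_{L^1(\nu)}\le Cr|y|$ and $\|Z_y\hat u_{jl}\|_{L^1(\nu)}\le C|y|$. The $\hat u_{jl}$ are bounded, so $\|\hat u_{jl}\circ\phi_z-\hat u_{jl}\|_{L^2}\le C|z|^{1/2}$. Also $\|R\circ\phi_z-R\|_{L^1}\le C|z|$, and $|L_y|\le Ch|y|$ with $h$ bounded in $L^2$. Hence $\|G\circ\phi_z-G\|_{L^1}\le C|z|^{1/2}$ for $|z|\le1$.

Put $\mathcal E(p,z)=|\hat u_\Psi(\phi_zp)-\hat u_\Psi(p)-G_p(z)|$. Integrating along the flow, we get
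$$\int_F\mathcal E(p,z)\,d\nu\le C|z|\,(r+|z|^{1/2})\le Cr^{3/2}\jp{z/r}^{3/2}\qquad(|z|\le1).$$
If $z'\sim z$, the two endpoints agree, so $r|G_p(w)|\le\mathcal E(p,z)+\mathcal E(p,z')$. By (\ref{mt}),
$$\chi\,\one_{\{\Theta\le2\}}\,\Gamma(\gamma|G_p|)=O_1(r^{1/2}).$$
Finally,
$$|G_p(w)-\cD_{L_w}\Psi|\le C|w|\,h\,\Big(1-\chi+\sum|u_{jl}-\hat u_{jl}|\Big).$$
The last factor is bounded, and it is $O_1(r)$ by (\ref{dz}). So its product with $h$ is $O_1(r^{1/2})$ by Cauchy-Schwarz.
\end{proof}

\section{The volume of the thin part}

\begin{proposition}\label{noncol}
For every $d$, $\Lambda$ and $\delta>0$ there is $v>0$ such that, if $M^d$ is closed with $\Ric=-g$ and $\int k\le\Lambda\Vol(M)$, then
$$\Vol\{x:\Vol B(x,1)<v\}\le\delta\Vol(M).$$
\end{proposition}

\begin{proof}
Suppose that this fails for manifolds $M_i$ and numbers $v_i\to0$. The scale at which collapsing begins may vary from point to point. We therefore integrate over all scales with respect to $dr/r$, and keep only those where $\Theta$ lies in $I=[9/8,15/8]$.

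\smallskip\noindent\emph{Step 1: these scales have bounded total measure.}
Let $\beta_0$ be smooth and nonincreasing, with $\beta_0=0$ on $[2,\infty)$ and $\beta_0'<0$ on $I$. Regard $\beta_0(\Theta)$ as a test functional. Then
$$\cD\beta_0=(D+3)\,|\beta_0'(\Theta)|\;\Gamma(|w|^2\jp w^{-2}\gamma)\ge0 .$$
We have $|\gamma-\one_{\{|w|\le1\}}|\le C|w|^2\jp w^{-2}\gamma$, and $I$ stays away from the integers. So $\cD\beta_0\ge c>0$ when $\Theta\in I$, except on the event $N_1$. By (\ref{dr}) and (\ref{frac}),
$$c\,\chi\one_{\{\Theta\in I\}}\le-r\partial_ru_{\beta_0}+e,\qquad0\le e=O_1(r).$$
Put $a(p,r)=\int\chi\one_{\{\Theta\in I\}}\,d\zeta\le1$. For every $p$ and every $r'\le1$ we obtain
\begin{equation}\label{mass}
\int_0^{r'}a(p,r)\,\frac{dr}r\le C+C\int_0^{r'}\hat e(p,r)\,\frac{dr}r .
\end{equation}
Take $r'=h(p)^{-2}$. The scales above $r'$ contribute at most $2\log h$, and below $r'$ we have $h^{3/2}\le r^{-3/4}$. Hence
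\begin{equation}\label{32}
\int_0^1\!\!\int_Fh^{3/2}a\,d\nu\,\frac{dr}r\le C .
\end{equation}
In particular we can choose $r_i\in[v_i^{1/(2D)},v_i^{1/(4D)}]$ with
\begin{equation}\label{ri}
\int_Fa(p,r_i)\,d\nu\to0 .
\end{equation}
Note that $r_i\to0$ and $v_ir_i^{-D}\to0$.

\smallskip\noindent\emph{Step 2: the limit measure.}
Give the space of measures $\Gamma$ with $\Theta\in I$ the topology of weak convergence of $\gamma\Gamma$. Test functionals are continuous on it. Let $\mu_i$ be the image of
$$\chi\,\one_{\{\Theta\in I\}}\one_{\{r\le r_i\}}\,d\mathbf P\,\frac{dr}r$$
under the map to the pair $(\Gamma,R_p)$. By (\ref{32}), $\int h^{3/2}d\mu_i\le C$.

The $\mu_i$ are tight. To see this, let $0\le f_K\le\gamma$ be smooth, equal to $0$ for $|w|\le K$ and to $\gamma$ for $|w|\ge2K$. Put $\Psi_K=\beta_0(\Theta)\Gamma(f_K)$. For $K\ge2$, (\ref{mt}) gives $\hat u_{\Psi_K}\le CK^{-3}$. By (\ref{dz}) it follows that $\limsup_i\int\Psi_K\,d\mu_i\le CK^{-3}$. Since $\beta_0$ is bounded below on $I$, this proves tightness.

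Pass to a weak limit $\mu$. The integrals of continuous functions bounded by $Ch$ converge. The measure $\mu$ has the following properties.

\begin{enumerate}
\item[(a)] $\int h^2\,d\mu<\infty$. Indeed, (\ref{mass}) gives $\int\min(h^2,T)\,d\mu_i\le C+CTr_i$ for every $T$.

\item[(b)] Almost surely $\Gamma$ is a locally finite sum of Dirac masses, and $\fa=\operatorname{span}(\operatorname{supp}\Gamma)$ is nonzero. The first assertion follows from (\ref{frac}), because being integer valued on an open ball is a closed condition. The second holds because $\Theta\in I$ is not an integer.

\item[(c)] If a test functional $\Psi$ vanishes for $\Theta\notin I$, and $G$ is continuous with $|G(R)|\le Ch$, then
$$\int\cD_{L_y}\Psi\,d\mu=0,\qquad\int G(R)\,\cD\Psi\,d\mu=0 .$$
For the first identity, integrate (\ref{dp}) and use that $Z_y$ preserves $\nu$. For the second with $G$ bounded, integrate (\ref{dr}) in $r$. The boundary term vanishes for $r$ near $0$, and at $r_i$ it tends to zero by (\ref{ri}). The general case follows by truncating $G$.

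\item[(d)] Let $\beta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,5/4]$ and to $0$ on $[7/4,\infty)$. Then $\cD\beta\ge0$ and $\int\cD\beta\,d\mu\ge\delta$. Indeed, (\ref{dr}) gives
$$\int\cD\beta\,d\mu_i=1-\int u_\beta\big|_{r=r_i}\,d\mathbf P+O(r_i).$$
By (\ref{vol}) and the choice of $M_i$, the last integral is at most $1-\delta+Cv_ir_i^{-D}$.

\item[(e)] Almost surely $[\fa,\fa]_R=0$. Apply Lemma \ref{comm} to $\Psi=\beta_1(\Theta)\Gamma(f)$, where $\beta_1=1$ near $I$ and $f$ runs over a countable dense subset of $C_c^\infty(E)$. In the limit we find that, almost surely, $\Gamma(\nabla f\cdot L_ww')=0$ for every atom $w$ and every $f$, the integration being in $w'$. Since $\Gamma$ is discrete, $[w',w]_R=0$ for all atoms $w,w'$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: the contradiction.}
The matrix $S=\Gamma(ww^T\jp w^{-2}\gamma)$ is positive semidefinite with range $\fa$. Differentiating, we get
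$$\cD_LS=LS+SL^T+S',\qquad-C|L|S\le S'\le C|L|S .$$
For $t>0$ put $\Pi_t=S(S+t)^{-1}$. Then
$$\cD_L\Pi_t=(1-\Pi_t)L\Pi_t+\Pi_tL^T(1-\Pi_t)+S'',$$
where $S''=t(S+t)^{-1}S'(S+t)^{-1}$ satisfies $\pm S''\le C|L|\,\Pi_t(1-\Pi_t)$.

As $t\to0$, $\Pi_t$ converges to the orthogonal projection $\Pi$ onto $\fa$. Moreover $\cD_L\Pi_t$ stays bounded by $C|L|$ and converges to $(1-\Pi)L\Pi+\Pi L^T(1-\Pi)$. This is the derivative at $s=0$ of the projection onto $e^{sL}\fa$, and it vanishes for $L=\mathrm{Id}$.

Regard $Y_b$ as a function of orthogonal projections, and extend it smoothly to all symmetric matrices. Put $\Psi_b=Y_b(\Pi_t)$. Apply the first identity in (c) to $\Psi_b\,\cD\beta$. Apply the second to the functionals $\Psi_b\,\cD_{E_{jl}}\beta$, with $G=(L_b)_{jl}$, and sum over $j,l$. The terms with two derivatives of $\beta$ agree, so subtracting gives
$$\int\cD_{L_b}\Psi_b\;\cD\beta\,d\mu=\int\cD\Psi_b\;\cD_{L_b}\beta\,d\mu .$$
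Sum over $b$ and let $t\to0$. By dominated convergence the right side tends to zero, and
$$0=\int\sum_b\frac d{ds}\Big|_{s=0}Y_b(e^{sL_b}\fa)\;\cD\beta\,d\mu\ \ge\ \frac\delta2-C\kappa\int h^2\,d\mu .$$
The inequality follows from Lemma \ref{bochner}, together with (b), (d) and (e). The constant $C$ does not depend on $\kappa$. By (a), we get a contradiction when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thin} and \ref{riem}]
By Lemma \ref{curv}, Proposition \ref{noncol} applies in both cases, and in the K\"ahler case $\Lambda$ depends only on $n$. Choose $v$ for $\delta/2$. Take a maximal $1$-separated subset $\{x_j\}$ of $\{x:\Vol B(x,1)\ge v\}$. The balls $B(x_j,1)$ cover this set. By Bishop-Gromov, their number is at most $C(d)\Vol(M)/v$. By (F), their union meets $M\setminus M_\e$ in volume at most $C(d,v)\,\e\Vol(M)$. This is at most $\frac\delta2\Vol(M)$ for small $\e$.
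\end{proof}

\begin{proof}[Proof of Corollary \ref{bers}]
For each $j$ choose $\e_j$ corresponding to $\delta=1/j$. The $\e_j$-thick part of $M_i$ is covered by unit balls centered in it, whose number is bounded independently of $i$. Pass to a diagonal subsequence along which all the pointed limits at these centers exist and all mutual distances converge in $[0,\infty]$. Keep one sequence of centers from each class of sequences at bounded distance. The limits are non-collapsed. The volume identity follows from Colding's volume convergence theorem \cite{C}, because the balls cover all but a fraction $1/j$ of $M_i$.
\end{proof}

\end{document}
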